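\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs,float}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Del Pezzo surfaces with $\frac12$-log canonical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the complex del Pezzo surfaces with all log discrepancies at least $\frac12$ fall into exactly $421$ qG-deformation families, and we list the families. The Corti--Heuberger classification of surfaces with $\frac13(1,1)$ points is the case of log discrepancies at least $\frac23$. We assume nothing about the index, the Picard rank or the automorphisms. In $411$ of the families the general surface is singular. Its general anticanonical divisor is a cycle in $294$ families, is non-reduced in $21$, and does not exist in $96$.
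\end{abstract}

\tableofcontents

\section{Introduction}

This paper contains:
\begin{enumerate}[(I)]
\item The classification of $\frac12$-log canonical del Pezzo surfaces up to qG-deformation.
\item A birational construction of the general surface in each family.
\item A proof that $117$ of the families contain no toric surface, although $21$ of these have $h^0(X,-K_X)>0$.
\end{enumerate}

\subsection{Our results}

\subsubsection{The classification}

\begin{dfn}
A \emph{del Pezzo surface} is a complex projective surface $X$ with quotient singularities, cyclic or not, and $-K_X$ ample. It is \emph{$\varepsilon$-lc} if all its log discrepancies are at least $\varepsilon$. A \emph{family} is a class of del Pezzo surfaces under $\QQ$-Gorenstein (qG) deformation.

The \emph{weight} of a curve $C$ is $-C^2$. We name two kinds of singular point, shown with the weights of their minimal resolutions:
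\[
R_n=\tfrac1{2n+1}(1,n)=[\underbrace{2,\dots,2}_{n-1},3]\quad(n\ge1),\qquad Q=\tfrac18(1,5)=[2,3,2].
\]
\end{dfn}

The $\frac23$-lc points are the Du Val points and $R_1=\frac13(1,1)$. The $29$ families of Corti and Heuberger \cite{CH} and the $10$ smooth families are therefore all the families of $\frac23$-lc del Pezzo surfaces. The point $R_n$ has minimal log discrepancy $\frac{n+1}{2n+1}$, and $\frac12$ is the largest accumulation point of the minimal log discrepancies of surfaces. We carry the classification down to this value, inclusive.

\begin{thm}\label{thm:main}
Exactly $421$ families contain a $\frac12$-lc del Pezzo surface. Ten are the families of smooth surfaces. In each of the other $411$, the general surface $X$ has only points $R_n$ and $Q$, and on its minimal resolution $Y$ one of the following holds:
\begin{enumerate}[(1)]
\item the general member of $|-K_Y|$ is a cycle of rational curves: $294$ families, listed in tables~\ref{tab:zero}--\ref{tab:Q};
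\item the general member of $|-K_Y|$ is a non-reduced tree: $21$ families, listed in table~\ref{tab:trees};
\item $|-K_Y|=\emptyset$: $96$ families, counted in table~\ref{tab:empty} and listed in \S\S~\ref{sec:k56}--\ref{sec:k3}.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:bounds}
Exactly $316$ families contain a surface with all log discrepancies greater than $\frac12$. Every $\frac12$-lc del Pezzo surface has $K^2\geq\frac1{15}$, has at most six points that are not qG-smoothable, and has no point $R_n$ with $n>9$. All three bounds are attained.
\end{cor}

\subsubsection{Toric qG-degenerations}

A family in \cite{CH} contains a toric surface exactly when $h^0(X,-K_X)>0$. This criterion already fails for points $\frac13(1,1)$ and $\frac15(1,2)$.

\begin{thm}\label{thm:toric}
None of the $117$ families in parts (2) and (3) of theorem~\ref{thm:main} contains a toric surface.
\end{thm}

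We do not study toric degenerations of the families in part (1). Nor do we list the special members of each family.

\subsubsection{Comments on the literature and on our proofs}

The closest earlier work is \cite{CH}, and we use its classification for surfaces with only $R_1$ points. Miura \cite{Mi} allows $\frac14(1,1)$ points as well, and Cavey and Prince \cite{CP} treat a single $\frac1k(1,1)$ point. Surfaces of index two are classified in \cite{AN,Na}, and those of index three in \cite{FY}. For Picard rank one see \cite{Zh,KM,La,PP}. H\"attig, Hausen and Springer \cite{HHS} classify by computer the $\frac12$-lc and $\frac13$-lc surfaces that carry a torus action.

We borrow several ideas. The divisor $-2K_Y-D$, with $D$ the exceptional divisor, is central in \cite{AN,Na}. The use of Bogomolov--Sommese vanishing to control deformations follows \cite{KM,HP}. Corner blow-ups and the charge belong to the theory of anticanonical cycles \cite{GHK,Fr}. Zero chains bounded by a given chain appear in Lisca's classification of fillings \cite{Li}. Fibrations with few horizontal exceptional curves organise the work of Palka and Pe{\l}ka \cite{PP}.

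\subsection{Context}

Alexeev \cite{Al} proved that $\varepsilon$-lc del Pezzo surfaces are bounded for each $\varepsilon>0$. Theorem~\ref{thm:main} makes this explicit for $\varepsilon=\frac12$, in the form asked for by the mirror symmetry program of \cite{ACC}. A classification by hand is possible because the resolutions of $R_n$ and $Q$ each have a single curve of weight $3$, all other weights being $2$. This forces $K_Y^2\ge-1$. If $K_Y^2\geq0$ we study an anticanonical divisor, and if $K_Y^2=-1$ we study roots in the lattice $E_{10}$.

\subsection{Structure of the paper}

Section~\ref{sec:tables} fixes notation and holds the tables. Section~\ref{sec:inv} reduces the problem to surfaces with points $R_n$ and $Q$, and \S~\ref{sec:constr} gives the tools for existence and irreducibility. Parts (2), (1) and (3) of theorem~\ref{thm:main} are proved in \S~\ref{sec:trees}, \S~\ref{sec:cycles} and \S~\ref{sec:roots} respectively. Theorem~\ref{thm:toric} is proved in \S~\ref{sec:toric}.

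\section{Tables}\label{sec:tables}

\subsection{Notation}

A \emph{pair} $(Y,D)$ is a smooth rational surface $Y$ with a reduced divisor $D$ consisting of $k\geq1$ disjoint chains of types $R_n$ and $Q$. We write $N$ for the number of curves in $D$, and put $K=K_Y$ and $d=K^2$. Let $\Delta$ have coefficients $\frac1{2n+1},\dots,\frac n{2n+1}$ on each $R_n$ and $\frac14,\frac12,\frac14$ on each $Q$. Then
\[
H=-K-\Delta
\]
is orthogonal to $D$, and $H^2=d+\sum\epsilon_i$. Here $\epsilon_i\in[\frac13,\frac12]$ is the coefficient of the $(-3)$-curve $E_i$ of the $i$th chain.

We call $(Y,D)$ a \emph{del Pezzo pair} if contracting $D$ gives a del Pezzo surface $X$. In that case $H$ is the pull-back of $-K_X$, and
\[
K_X^2=d+\sum\epsilon_i,\qquad \rho(X)=10-d-N,\qquad h^0(X,-K_X)=d+1.
\]
The last equality is proved in lemma~\ref{lem:basic}.

\subsection{Words and marks}

An anticanonical cycle will consist alternately of chains of $D$ and single curves. If $d=0$, all the single curves are $(-1)$-curves. If $d\ge1$ then, except in one family, one of them is a curve $P$ with $P^2=d-1$ and the rest are $(-1)$-curves.

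We record the chains by a \emph{word} in the letters
\[
n=[2,\dots,2,3],\qquad n'=[3,2,\dots,2],\qquad Q,
\]
where $n$ and $n'$ have length $n$, and $1'=1$. The word is cyclic if $d=0$. If $d\geq1$ it is linear, and starts and ends at $P$. Words are taken up to reversal.

Number the curves of $D$ from $1$ to $N$ along the word. The \emph{marks} are the first curve of each letter $n$, the last curve of each $n'$, and both ends of each $Q$. For a cyclic word without $Q$, the \emph{gaps} are the numbers of curves of $D$ between consecutive marks. One recovers the words with given gaps by sharing each gap between its two marks, in such a way that no mark receives curves from both sides.

For $d\geq2$ a family also has a \emph{model}, defined in \S~\ref{sec:d2}. The columns of table~\ref{tab:trees} are explained in \S~\ref{sec:trees}.

\begin{table}[H]\centering
\caption{The $411$ families with singular general member}\label{tab:all}
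\begin{tabular}{lrrrrrrrrrrr}\toprule
$d$&$-1$&0&1&2&3&4&5&6&7&8&Total\\\midrule
Cycle, without $Q$&&101&64&30&20&24&9&2&1&1&252\\
Cycle, with $Q$&&22&6&4&6&4&&&&&42\\
Tree&&13&3&2&3&&&&&&21\\
$|-K|=\emptyset$&96&&&&&&&&&&96\\\bottomrule
\end{tabular}
\end{table}

\begin{table}[H]\centering
\caption{Cycles without $Q$, $d=0$}\label{tab:zero}
\begin{tabular}{clr}\toprule
$k$&Gaps (number of families)&Total\\\midrule
1&$g\le8$ (1 each, but 2 for $g=7$)&10\\
2&00 (1), 01 (1), 02 (2), 03 (2), 04 (3), 05 (6), 06 (4), 15 (2),&\\
&11, 12, 13, 14, 22, 23, 24, 25, 33 (1 each)&30\\
3&000 (1), 001 (1), 002 (2), 003 (2), 004 (5), 011 (2), 012 (4),&\\
&013 (5), 014 (6), 022 (3), 111, 112, 113, 122, 222 (1 each)&36\\
4&0000 (1), 1000 (1), 2000 (2), 3000 (2), 1010 (2),&\\
&1100 (2), 2100 (4), 1110 (2), 1111 (1), 2101 (3)&20\\
5&00000 (1), 10000 (1), 11000 (2)&4\\
6&000000 (1)&1\\\bottomrule
\end{tabular}
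\end{table}

\begin{table}[H]\centering
\caption{Numbers of families of cycles without $Q$, $d\geq1$. Ten families of \cite{CH} are to be added: nine with $N=1$ (one for each $1\le d\le8$ and a second for $d=5$), and $B_{2,8/3}$, which has $d=2$.}\label{tab:pos}
\begin{tabular}{clrrrrrrr}\toprule
$d$&Type or model&$N=2$&3&4&5&6&7&8\\\midrule
1&standard&2&4&10&10&13&14&4\\
1&special&&&&6&&&\\
2&$(-1,-1)$&2&4&9&11&2&&\\
3&$(0,0)$&2&4&9&2&&&\\
3&$(0,2,0)$&&2&&&&&\\
4&$(0,1)$, $(1,0)$&3&7&11&2&&&\\
5&$(0,2)$&3&2&2&&&&\\
6&$(0,3)$&1&&&&&&\\\bottomrule
\end{tabular}
\end{table}

\begin{table}[H]\centering
\caption{Cycles with $Q$}\label{tab:Q}
\begin{tabular}{clr}\toprule
$d$&Words&Total\\\midrule
0&$(Q)$, $(Q,Q)$, $(Q,a)_{a\le6}$, $(Q,1,a)_{a\le4}$, $(Q,2,a)_{a\le4}$, $(Q,1,1,a)_{a\le3}$,&\\
&$(Q,2',2)$, $(Q,3',2)$, $(Q,2',1,2)$&22\\
1&$(Q)$, $(Q,1)$, $(Q,2')$, $(Q,3')$, $(1,Q,1)$, $(1,Q,2')$&6\\
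2&$(Q)$, $(Q,1)$, $(Q,2')$, $(1,Q,1)$&4\\
3&$(Q)$ twice, $(Q,1)$ twice, $(Q,2')$, $(1,Q,1)$&6\\
4&$(Q)$ twice, $(Q,1)$, $(Q,2')$&4\\\bottomrule
\end{tabular}
\end{table}

\begin{table}[H]\centering
\caption{Trees. The central chain is $Z_1,Z_2,\dots$}\label{tab:trees}
\begin{tabular}{lllll}\toprule
Type&Central chain&Multiplicities&Attachments&Families\\\midrule
(t1)&$R_2$&$1,2$&two $R_1$ at $Z_2$&$d=0$\\
(t2)&$R_3$&$1,2,1$&$R_1$ at $Z_2$&$d=0$\\
(t3)&$R_2$&$2,1$&$Q$ at $Z_1$&$d=0$\\
(t4)&$Q$&$2,2,1$&$R_1$ at $Z_1$, $R_1$ at $Z_2$&$d=0$\\
(t5)$_n$&$R_n$&$2,\dots,2$&$R_1$ at $Z_1$, $Q$ at $Z_n$&$d=0$, $1\le n\le4$\\
(t6)$_1$&$Q$&$1,2,1$&leaf and $R_1$ at $Z_2$&$d=0,1,2,3,3$\\
(t6)$_n$&$R_n$&$1,2,\dots,2$&leaf at $Z_2$, $Q$ at $Z_n$&$n=2$: $d=0,1,2,3$\\
&&&&$n=3$: $d=0,1$\\
&&&&$n=4,5$: $d=0$\\\bottomrule
\end{tabular}
\end{table}

\begin{table}[H]\centering
\caption{Numbers of families with $d=-1$}\label{tab:empty}
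\begin{tabular}{lrrrr}\toprule
$k$&3&4&5&6\\\midrule
No $Q$&31&16&4&1\\
One $Q$&16&14&3&\\
Two $Q$&6&4&&\\
Three $Q$&1&&&\\\bottomrule
\end{tabular}
\end{table}

\section{Invariants}\label{sec:inv}

We first find the singularities of the general surface in a family. We then introduce the invariant that separates families.

\begin{lem}\label{lem:local}
A $\frac12$-lc surface singularity is qG-smoothable, or is $R_n$, or qG-deforms to a single point $Q$. The points $R_n$ and $Q$ are qG-rigid.
\end{lem}

\begin{proof}
Call \emph{fork} a graph consisting of a $(-2)$-curve with three arms $[2]$, $[2]$ and $[2,\dots,2,3]$, the $(-3)$-curve being a tip. For $[4]$, $[3,2,\dots,2,3]$, $Q$ and the forks, the least discrepancy on the minimal resolution is $-\frac12$. Discrepancies drop strictly when a connected graph that is not Du Val is enlarged or has a weight increased. So a $\frac12$-lc graph containing one of these equals it. Any other graph is Du Val or $R_n$. (Compare \cite[\S~10]{KM}.)

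Du Val points, $[4]$ and $[3,2,\dots,2,3]$ are qG-smoothable \cite{KSB}. The fork whose third arm has length $j$ is the quotient of $xy=z^{2m}$, with $m=2j+1$, by $(x,y,z)\mapsto(i^my,i^mx,iz)$. The case $m=1$ is $Q$. The equivariant deformation $xy=z^{2m}+tz^2$ takes the fork to $Q$.

Finally, the index one cover of $R_n$ is smooth. That of $Q$ is the node $xy=z^2$, whose smoothing is not equivariant.
\end{proof}

A del Pezzo surface has no local-to-global obstructions to deformation \cite[Proposition~3.1]{HP}. The local qG-deformation spaces are smooth, since the index one covers are smooth or Du Val. So the stack of qG-families is smooth, and its connected components are irreducible. By lemma~\ref{lem:local}, in a component with a $\frac12$-lc member, the surfaces with only points $R_n$ and $Q$ form a dense open subset. It therefore remains to classify del Pezzo pairs up to deformation.

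\begin{dfn}
The \emph{datum} of a pair is the lattice $\Pic Y$ together with $K$ and the set of classes of curves in $D$, up to isometry. It is constant under deformation.
\end{dfn}

\begin{lem}\label{lem:basic}
Let $(Y,D)$ be a del Pezzo pair.
\begin{enumerate}[(a)]
\item Every negative curve outside $D$ is a $(-1)$-curve.
\item Every member of $|-K|$ contains $D$, and $h^0(Y,-K)=h^0(X,-K_X)=d+1$. In particular $d\geq-1$.
\item The datum determines the classes of the negative curves, and $h^0$ of every class.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A curve $C$ outside $D$ has $-K\cdot C\ge H\cdot C>0$.

(b) The class $-K$ has degree $-1$ on each $E_i$ and degree $0$ on the other curves of $D$. So $D$ is in the fixed part, and the two spaces of sections agree. The divisor $K+\lceil2H\rceil$ equals $-K$ minus the centres of the chains $Q$. It has $\chi=d+1$, and no higher cohomology by Kawamata--Viehweg vanishing.

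(c) We may assume $Y\neq\FF_3$. The effective cone is then polyhedral and spanned by the negative curves. A class $e$ with $e^2=K\cdot e=-1$ and $H\cdot e>0$ is effective by Riemann--Roch. So the cone is spanned by these classes and the curves of $D$, and it depends only on the datum. To compute $h^0$ of a class, subtract negative curves on which it has negative degree, until it is nef or leaves the cone. Nef classes have no higher cohomology.
\end{proof}

Every label in \S~\ref{sec:tables} is read off from the negative curves and the fixed part of $|-K|$. By (c), different labels give different families.

\section{Constructions}\label{sec:constr}

To show that a label gives at most one family, it suffices to parametrise its pairs by an irreducible variety, because ampleness is an open condition. To show that the family exists, we use the next lemma.

\begin{lem}\label{lem:deform}
Let $Z$ be a union of smooth rational curves on a smooth rational surface $Y$. Assume that $-K$ is big on all small deformations of $Y$ that keep these curves. Then a very general such deformation has no smooth rational curve of weight $\geq2$ outside $Z$.
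\end{lem}

The assumption holds for weak del Pezzo surfaces. It also holds for pairs with $Z\supset D$, $H$ big and $H^2>0$.

\begin{proof}
Let $Z_1,\dots,Z_r$ be any distinct smooth curves on $Y$, with local equations $z_j$. Let $\mathcal E$ be the sheaf generated by $\Omega^1_Y$ and the $dz_j/z_j$, so that
\[
0\to\Omega^1_Y\to\mathcal E\to\textstyle\bigoplus\oo_{Z_j}\to0 .
\]
Sections of $\mathcal E$ pull back to logarithmic forms on a log resolution of $\bigcup Z_j$. A sheaf of logarithmic $1$-forms contains no big line bundle (Bogomolov--Sommese, \cite[Corollary~6.9]{EV}). Hence $H^0(\mathcal E\otimes\oo(K))=0$. By Serre duality, $H^2(T_Y)=0$ and the map $H^1(T_Y)\to\bigoplus H^1(N_{Z_j})$ is surjective.

So the deformations keeping all the $Z_j$ form a smooth germ of codimension $\sum h^1(N_{Z_j})$ in the versal space. An extra rational curve of weight $\geq2$ thus survives only over a proper analytic subset. We conclude by openness of versality, since there are countably many classes.
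\end{proof}

\begin{cor}\label{cor:exist}
Let $(Y,D)$ be a pair and $A\in|-K|$. Suppose that every component $C$ of $A$ outside $D$ is smooth and rational, with $C^2\geq-1$ and $H\cdot C>0$. Then $(Y,D)$ deforms, together with $A$, to a del Pezzo pair.
\end{cor}

\begin{proof}
The divisor $H=A-\Delta$ is effective and nef, with $H^2>0$. A curve outside $D$ of $H$-degree zero is disjoint from $A$, so it is a $(-2)$-curve. Lemma~\ref{lem:deform} removes these.
\end{proof}

The condition $H\cdot C>0$ holds for all the cycles and trees below, because no $(-1)$-curve in them joins two centres of chains $Q$.

\medskip

A \emph{zero chain} is the sequence of weights of a chain that supports a whole fibre of a $\PP^1$-fibration. Its proper subchains are negative definite. The zero chains with entries at most $2$ are $(0)$ and $(1,2,\dots,2,1)$, which we call \emph{standard}, and $(2,1,2)$, which we call \emph{special}.

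The \emph{charge} of an anticanonical cycle with weights $w_i$ is $12+\sum(w_i-3)$. It is zero for a toric boundary, and blowing up a corner does not change it. An \emph{interior} blow-up, that is, one at a smooth point of the cycle, raises it by one.

\begin{lem}\label{lem:arcs}
Let $A$ be an anticanonical cycle on a smooth rational surface that has no $(-2)$-curve outside $A$. Suppose that two disjoint components of $A$ are sections of a $\PP^1$-fibration. Let $u$ and $u'$ be the weights of the two arcs between them. The fibration determines zero chains $z\leq u$ and $z'\le u'$, and the number of singular fibres not containing an arc is
\[
c=\operatorname{charge}(A)-\sum(u_i-z_i)-\sum(u_i'-z_i').
\]
Conversely, fix the weights of $A$ and a labelling of its components. Each choice of $z,z'$ with $c\geq0$ is realised by an irreducible family of fibred surfaces with a cycle.
\end{lem}

\begin{proof}
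The arcs lie in two different fibres. Any other component of a singular fibre is a $(-1)$-curve meeting $A$ once. In the fibres of the arcs these curves are disjoint, and contracting them leaves zero chains. Every other singular fibre consists of two $(-1)$-curves, one on each section. Contract the one on the first section. The result is a toric pair, determined by $z$, $z'$ and the weight of the second section. The surface is recovered by a prescribed number of interior blow-ups on each component, and these numbers add up to the charge.
\end{proof}

We call $\sum(u_i-z_i)$ the \emph{cost} of the arc. Suppose that $u$ has $j$ entries $1$ and all other entries $2$. A standard $z$ needs the entries $1$ to be at the ends, and costs $2-j$. The special $z$ needs length three with no entry $1$ at an end, and costs $1-j$. If an arc is empty, we blow up that corner, which gives $u=(1)$ and cost $1$.

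\begin{lem}\label{lem:sections}
Suppose that a del Pezzo pair has a $\PP^1$-fibration for which the horizontal part of $D$ consists of two or three disjoint sections. Then the del Pezzo pairs with the same datum form one family.
\end{lem}

\begin{proof}
By lemma~\ref{lem:basic}(c) they all have such a fibration, with the same weighted graph of sections and singular fibres. A singular fibre has a multiple $(-1)$-curve or at least two $(-1)$-curves. So it has a $(-1)$-curve that meets at most one of the sections. Contracting such curves repeatedly, we reach $\FF_e$ with two disjoint sections, or $\PP^1\times\PP^1$ with three. To go back, we choose some fibres and then blow up, at each step, a prescribed node or a point of a prescribed curve. These choices form an irreducible variety.
\end{proof}

\begin{rem}\label{rem:linear}
A weak del Pezzo surface of degree $2$ or $3$ with an anticanonical curve has a model $f+x_0g=0$ in $\PP(1,1,1,2)$ or $\PP^3$, where the curve is $x_0=f=0$. If the curve has no moduli we may fix $f$, together with any labelling of its components and branches. Then $g$ varies in a linear space, and we get an irreducible family. The same holds if we require the surface to be singular at a given singular point of the curve.
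\end{rem}

\section{Trees}\label{sec:trees}

In this section $d\geq0$. We determine the shape of the general anticanonical divisor $A$, and we classify the families in which it is not reduced. We use throughout that $A$ is connected and that
\begin{equation}\label{eq:sub}
h^1(\oo_{A'})=h^0(K+A')=0\qquad\text{for }0<A'<A.
\end{equation}

A $(-1)$-curve of $A$ is a \emph{leaf} if it has one neighbour in $A$, and a \emph{link} if it has two. In table~\ref{tab:trees}, ``$R_1$ at $Z_j$'' and ``$Q$ at $Z_j$'' mean that a link joins $Z_j$ to the $(-3)$-curve of a chain of that type.

\begin{lem}\label{lem:tree}
Let $(Y,D)$ be a pair with $d=0$ and $|-K|=\{A\}$. Suppose that all components of $A$ outside $D$ are $(-1)$-curves. If $A$ is not reduced, then it has one of the types (t1)--(t6).
\end{lem}

\begin{proof}
By \eqref{eq:sub}, $A$ is supported on a normal crossing tree of smooth rational curves. For a component of weight $w$ and multiplicity $a$, adjunction gives
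\begin{equation}\label{eq:adj}
\text{sum of the multiplicities of its neighbours}=2+w(a-1).
\end{equation}
If a reduced component had two neighbours, the same would hold for them, and so on. Hence reduced components are tips, and links have multiplicity at least $2$.

No subdivisor of $A$ moves. So $A$ contains none of the following fibres:
\begin{enumerate}[(a)]
\item a reduced chain $(1,2,\dots,2,1)$, including $(1,1)$;
\item a reduced $(-3)$-curve with three reduced arms $(2,\dots,2,1)$, possibly without entries $2$;
\item a double $(-1)$-curve with two reduced arms, each of the form $(2)$ or $(3,2,\dots,2,1)$.
\end{enumerate}
By (a), the $(-1)$-curves of $A$ are disjoint. Suppose that one of them, $C$, had three neighbours $V_1,V_2,V_3$. Then $2C+\sum V_i$ has $\chi(\oo)=0$, so it equals $A$ by \eqref{eq:sub}. The $V_i$ are then $(-3)$-curves and $K^2=-1$, a contradiction. So every $(-1)$-curve of $A$ is a leaf or a link.

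By (a) and (b), each chain meets at most two of these curves. By (c), each link has on one side a \emph{terminal} chain: one that it meets in the $(-3)$-curve, and that meets no other $(-1)$-curve of $A$. It follows that there is a central chain to which all leaves and links are attached, and that all other chains are terminal.

Consider a leaf or link. Let $x$ be the multiplicity of its neighbour in the central chain, and $y$ that of its other neighbour, with $y=0$ for a leaf. Its own multiplicity is $x+y-1$. By \eqref{eq:adj}, a terminal $R_n$ has multiplicities $b,2b,\dots,nb$ and $x=(n+1)b$. A terminal $Q$ has multiplicities $b,2b,b$ and $x=2b$. So $x\geq2$ and $y\le x$, with $y=x$ exactly for $Q$. When $x=2$, the values $y=0,1,2$ mean a leaf, an $R_1$ and a $Q$ respectively.

Let $\mu$ be the multiplicity of the central $(-3)$-curve. The equation $K\cdot A=0$ reads
\[
\sum(x-1)=\mu,
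\]
where the sum has one or two terms.

\emph{Central $R_n$, one term.} Here $x=\mu+1$, so the curve is attached at some $Z_p$ with $p<n$. By \eqref{eq:adj}, $x=\mu+(n-p)(2\mu-1)$. Thus $\mu=1$, $p=n-1$ and $x=2$. The multiplicities of $Z_1,\dots,Z_p$ are proportional to $1,\dots,p$, so $p\le2$. This gives (t3) and (t2).

\emph{Central $R_n$, two terms.} By (a), one curve is attached at $Z_n$; write $(\mu,y')$ for its values. The other then has values $(2,y)$. If it is also at $Z_n$, then $\mu=2$, $n\le2$ and $y+y'=4-n$. This gives (t5)$_1$, (t1) and (t6)$_2$.

Suppose instead that it is at $Z_p$ with $p<n$. The multiplicities from $Z_p$ to $Z_n$ increase with constant step $s\geq0$, and \eqref{eq:adj} at $Z_n$ gives $y'=\mu+s$. So $s=0$, and there is a $Q$ at $Z_n$. Then $(p,y)=(1,1)$ or $(2,0)$, giving (t5)$_n$ and (t6)$_n$.

\emph{Central $Q$.} Suppose that nothing is attached at $Z_2$. The multiplicities of $Z_1$ and $Z_3$ then add up to $3\mu-1$, and also to $\frac32\mu+1$ or $\mu+2$. There is no integer solution. So one curve is at $Z_2$, and the other has $x=2$. If the other is also at $Z_2$, then $\mu=2$ and $y+y'=1$, which is (t6)$_1$. If it is at $Z_1$, then $\mu$ is even and $\mu+y=3$. So $\mu=2$ and $y=y'=1$, which is (t4).
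\end{proof}

\begin{pro}\label{pro:shape}
For a general pair in a family with $d\geq0$ other than $B_{2,8/3}$, the general $A\in|-K|$ is either a cycle as in \S~\ref{sec:tables} or a tree of type (t1)--(t6). A tree with $d\geq1$ has type (t6), with a curve of self-intersection $d-1$ in place of the leaf.
\end{pro}

\begin{proof}
By \eqref{eq:sub} the components of $A$ are smooth and rational, so the fixed components are negative curves. If $d\ge1$, Bertini's theorem shows that the moving part is either one curve $P$ with $P^2=d-1$, or $d\ge2$ fibres of a $\PP^1$-fibration. Blowing up $d$ general points gives a pair as in lemma~\ref{lem:tree}, on which the moving curves have become reduced $(-1)$-curves. Among the trees, only (t6) has such a curve, and it has just one.

Now let $A$ be reduced. It is a cycle, two tangent curves, or three concurrent curves. The last two deform to cycles, keeping their components. Indeed $T_Y(-\log A)$ contains $T_Y(-A)=\Omega^1_Y$, so its $H^2$ vanishes and local deformations of $A$ globalise.

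Two components outside $D$ cannot be adjacent, since their sum would move after the $d$ blow-ups. If the cycle contains two fibres, then it has four components. In that case $D$ consists of two sections of weight $3$, and we have the family $B_{2,8/3}$ of \cite{CH}.
\end{proof}

\begin{pro}\label{pro:trees}
The trees give exactly the $21$ families of table~\ref{tab:trees}.
\end{pro}

\begin{proof}
In each case we contract $Y$ to a weak del Pezzo surface $S$. The contractions can be reversed, and existence then follows from corollary~\ref{cor:exist}. For the facts about $S$ that we use, see \cite[Chapter~8]{Do}.

\emph{(t1), (t2).} Contract the links and then $Z_2$. For (t1) we get a cubic surface with three concurrent lines. For (t2) we get a surface $w^2=y^4+x_0g$ of degree $2$ with a node at $x_0=y=w=0$. Remark~\ref{rem:linear} gives one family in each case.

\emph{(t3), (t4), (t5).} Contract the links, and for (t3) also $Z_1$. Now $S$ has degree $2$, and its anticanonical divisor consists of a double $(-1)$-curve and some $(-2)$-curves. So $S$ is the double plane branched along a line and a cubic. Over the line, it has singular points $3A_1$ for (t3), $A_1+A_3$ for (t4) and (t5)$_1$, and $A_1+D_{n+2}$ for (t5)$_n$ with $n\geq2$. One $A_1$ point is distinguished.

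The line thus meets the cubic transversally at a distinguished point. For (t3) there are two more transversal points. Otherwise there is one more point, of intersection multiplicity $2$. There the cubic is smooth for $A_3$, and has a node, a cusp or a tacnode for $D_4$, $D_5$ or $D_6$. A reduced cubic has no other double points, so $n\le4$. Each of these configurations varies in an irreducible family. For (t4) we must also choose an end of the $A_3$, but the covering involution exchanges the two ends. This gives $6$ families.

\emph{(t6).} Contract the link. Now $S$ has degree $d+1$, and its $(-2)$-curves form a diagram $D_{n+3}$. We recover $Y$ by blowing up the point where an arm of length $n$ meets the branch curve of the diagram.

The systems $D_4$ and $D_5$ occur in degrees $1$ to $4$, $D_6$ in degrees $1$ and $2$, and $D_7$, $D_8$ in degree $1$. Each embedding is unique up to the Weyl group. The surface with $D_8$ is unique. In the other cases the root lattice $R$ is primitive. The marked surfaces are then parametrised by a smooth anticanonical curve $C$ and a point in an open subset of the connected group $\Hom(K_S^\perp/R,\Pic^0C)$. So they form an irreducible family.

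The arm has to be chosen only for $D_4$. Its three arms are equivalent under the Weyl groups of $E_6$, $E_7$ and $E_8$, and they form two orbits under that of $D_5$. This gives $5+4+2+1+1=13$ families.
\end{proof}

\section{Cycles}\label{sec:cycles}

We now prove that tables~\ref{tab:zero}--\ref{tab:Q} list the families with a cycle. The case $N=1$ is in \cite{CH}, so let $N\geq2$.

Contract the $(-1)$-curves of the cycle. The curves of $D$ then have weight $1$ at a mark, $3$ at the centre of a $Q$, and $2$ elsewhere. If $d\geq1$, we must add $1$ to the weights at positions $1$ and $N$. The charge is $12-d-N-k$. The word says which corners to blow up to recover $Y$. By corollary~\ref{cor:exist}, it remains to find the deformation types of labelled cycles with these weights, up to the symmetries of the word.

\subsection{The case $d=1$}

Apply lemma~\ref{lem:arcs} with fibre $P$ and sections at positions $1$ and $N$. Let $u$ be the arc at positions $2,\dots,N-1$. For $N=2$ it is empty, and each of the two words gives one family.

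\paragraph{Without $Q$} A standard zero chain requires the marks to lie in $\{1,2,N-1,N\}$. The condition $c\geq0$ says that at most $9-N$ of them lie in $\{1,N\}$. The words with marks in this set are
\[
(a),\quad(a,b'),\quad(1,a),\quad(a,2),\quad(2',2),\quad(1,a,b'),\quad(1,a,2),\quad(1,a,b',1).
\]
For $N=3,\dots,7$ all of them satisfy $c\geq0$, and up to reversal there are $4,10,10,13,14$ of them. For $N=8$ only $(8)$, $(1,7)$, $(6,2)$ and $(1,5,2)$ remain. None remains for $N\ge9$.

The special zero chain requires $N=5$ and marks in $\{1,3,5\}$, and then $c>0$. The words are $(5)$, $(1,4')$, $(2,3')$, $(2,3)$, $(2,1,2')$ and $(2,2,1)$.

\paragraph{With $Q$} Every neighbour of an entry $3$ of $u$ is $1$. No proper subchain of $u$ can be one of the zero chains $(1,1)$, $(1,2,1)$, $(3,1,2,2)$, $(1,3,1,2)$. So up to reversal $u$ is one of
\[
(3),\quad(3,1),\quad(3,1,2),\quad(3,1,2,2),\quad(1,3,1),\quad(1,3,1,2).
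\]
Each bounds exactly one zero chain, and $c=4,3,3,3,2,2$ respectively. These are the six words in table~\ref{tab:Q}.

\subsection{The case $d\geq2$}\label{sec:d2}

The system $|P|$ maps the surface birationally onto a surface of minimal degree. Pass to the minimal resolution of the image, which is $\PP^2$ or $\FF_e$. The curves at positions $1$ and $N$ meet $P$, so they are not contracted. The rest of the cycle is therefore reducible, and it is one of the following. We call its sequence of weights the \emph{model}.
\begin{itemize}
\item Two lines in $\PP^2$: model $(-1,-1)$, with $d=2$.
\item The minimal section and a fibre in $\FF_e$: model $(0,e)$ or $(e,0)$, with $d=e+3$.
\item The minimal section and two fibres in $\FF_e$, $e\geq2$: model $(0,e,0)$, with $d=e+1$.
\end{itemize}
Our surface is obtained by corner blow-ups followed by interior blow-ups, all away from $P$. A labelled deformation type is thus the same as a model with a set of corner blow-ups whose resulting weights do not exceed the given ones.

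\paragraph{Without $Q$} For $N=2$ there is no corner blow-up, and the weights are $(2,3)$, $(3,2)$ or $(2,2)$. This gives the first column of table~\ref{tab:pos}.

Let $N\geq3$. The inner weights are at most $2$. So a model $(0,e,0)$ has $e=2$ and no corner blow-ups, and it gives the words $(3)$ and $(1,2')$. From a model $(p,q)$, up to reversal, the corner blow-ups must produce
\[
(p+N-2,\,1,\,2,\dots,2,\,q+1).
\]
So we need $N+p\le5$, $q\le2$, and marks in $\{1,2,N\}$. A mark at $1$ needs $N+p\le4$, and a mark at $N$ needs $q\le1$.

If both these marks are allowed, there are $2N+1$ oriented words:
\[
(N),\quad(N'),\quad(1,N-1),\quad(2',(N-2)'),\quad(a,b'),\quad(1,a,b').
\]
If just one is allowed there are two words, and if neither is allowed there are none. For $N\ge4$ the position of the weight $1$ fixes the orientation. For $N=3$, reversal exchanges $(p,q)$ with $(q,p)$, and it reduces seven words to four when $p=q$. This completes table~\ref{tab:pos}.

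\paragraph{With $Q$} Blowing up $d-1$ points of $P$ shows that the word is one of the six found for $d=1$. For $(Q,3')$ and $(1,Q,2')$ the arc $u$ is a whole fibre, so $|P|$ cannot contract it. For the other four words, contract inner curves of weight $1$ for as long as possible and compare with the models:
\[
\begin{array}{lll}
\text{Word}&\text{Weights}&\text{Models}\\\hline
(Q)&(2,3,2)&(-1,-1),\ (0,0),\ (1,0),\ (0,2,0),\ (0,3,0)\\
(Q,1)&(2,2,1)&(-1,-1),\ (0,0),\ (1,0),\ (0,2,0)\\
(Q,2')&(1,0)&(-1,-1),\ (0,0),\ (1,0)\\
(1,Q,1)&(0,0)&(-1,-1),\ (0,0)
\end{array}
\]
These are the $14$ families with $d\geq2$ in table~\ref{tab:Q}.

\subsection{The case $d=0$}

\paragraph{Without $Q$} First consider the gaps $1$, $00$, $01$, $11$ and $000$. Up to corner blow-ups, these cycles are nodal anticanonical curves on smooth del Pezzo surfaces of degree $2$ or $3$. Each has one labelled type, by remark~\ref{rem:linear}. If $k=1$ and $N\geq3$, then contracting the mark gives a cycle with gaps $0$ and $N-3$. So we may assume $k\ge2$.

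In the remaining cases, choose two consecutive marks that bound a smallest gap. Together with that gap they form a fibre $(1,2,\dots,2,1)$. Number the other curves $1,\dots,m$. Here $m\ge2$, and the curves $1$ and $m$ are sections. Let $j$ be the number of marks among these two. For $m=2$ lemma~\ref{lem:arcs} gives one labelled type. For $m\geq3$ it gives:
\begin{itemize}
\item a standard type, if the other marks lie in $\{1,2,m-1,m\}$ and $N+j\le8$;
\item a special type, if $m=5$, the other marks lie in $\{1,3,5\}$, and $N+j\leq9$.
\end{itemize}
The gaps that satisfy these conditions are those of table~\ref{tab:zero}. Both types occur only for $05$, $15$ and $004$, and hence also for the single gap $7$.

For all other gaps, the number of families is the number of words. It is found by sharing out the gaps as in \S~\ref{sec:tables}. For instance, a single nonzero gap $g$ gives $\lfloor g/2\rfloor+1$ words when $k\geq2$. The gaps $01g$ with $g\ge2$ give $g+2$ words.

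Where there are two types, a word without symmetry gives two families. The only symmetric word concerned is $(3,3',1)$, with gaps $004$. Let $V_1,\dots,V_4$ be its long gap, with $V_4$ a section. In the special type, there is a $(-1)$-curve outside the cycle that meets $V_2$, and there is none that meets $V_3$. In the standard type it is the other way round. So the symmetry exchanges the two types, and this word gives one family. The gaps $004$ thus give $2+2+1=5$ families. This completes table~\ref{tab:zero}.

\paragraph{With $Q$} The word $(Q)$ has cycle $(1,3,1)$. Contracting one mark gives a surface of degree $2$ with a node, and a nodal anticanonical curve through the node. This is one family, by remark~\ref{rem:linear}.

Otherwise write the cycle as $(1,3,1,v_1,\dots,v_m)$. Suppose first that some $Q$ is adjacent to a mark, so that we may take $v_1=1$. The two adjacent marks form a fibre. For $m=1$ lemma~\ref{lem:arcs} gives one family, with word $(Q,1)$.

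For $m\geq2$ the sections are the centre of $Q$ and $v_2$, and the other arc is $(v_3,\dots,v_m,1)$. This arc has no proper subchain $(1,2,\dots,2,1)$. So it has no entry $3$, and its marks are at its ends. The zero chain is standard, and $c=4-m+v_2$. The words with $c\ge0$ are
\[
(Q,Q),\quad(Q,a)_{a\le6},\quad(Q,1,a)_{a\le4},\quad(Q,2,a)_{a\le4},\quad(Q,1,1,a)_{a\le3},
\]
where we note that $(Q,1,2')$ is the reverse of $(Q,2,1)$.

Suppose now that no $Q$ is adjacent to a mark. Each $Q$ is then followed by a letter $a'$ and preceded by a letter $b$, with $a,b\geq2$. Contract both ends of every $Q$. We get a cycle with weights $1$ and $2$, which has at least five weights $1$ for each $Q$. By the case already treated there is only one $Q$, and the new gaps are $00000$, $10000$, $11000$ or $000000$. The word $(Q,a',b)$ produces the gaps $(0,0,a-2,0,b-2)$. So we obtain $(Q,2',2)$, $(Q,3',2)$ and $(Q,2',1,2)$, each with one type. This completes table~\ref{tab:Q}.

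\section{Roots}\label{sec:roots}

In this section $d=-1$. Since $H^2=\sum\epsilon_i-1>0$, we have $k\ge3$. We list the possible data, and we show that each belongs to exactly one family.

\subsection{Admissible data}

By a datum we now mean any set of classes in the Picard lattice of a rational surface with $K^2=-1$, having the intersection numbers and $K$-degrees of a divisor $D$ with $H^2>0$.

The lattice $\Lambda=K^\perp$ is even and unimodular of signature $(1,9)$. It contains the roots $\alpha_i=-K-E_i$, and the roots $-G$ for the $(-2)$-classes $G$ of $D$. We have $\alpha_i\cdot\alpha_j=1$ for $i\neq j$, and $H\cdot\alpha_i=H^2$. Two kinds of isotropic vector will matter:
\[
\delta=\alpha_i+\alpha_j+\alpha_l,\qquad\theta=2\alpha_i+2\alpha_j-\sum G .
\]
There is a vector $\delta$ for any three chains. There is a vector $\theta$ for any two chains $Q$, the sum being over their four ends.

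Call an isotropic $f\in\Lambda$ \emph{positive} if $H\cdot f>0$. Call the datum \emph{admissible} if $H\cdot(K+f)>0$ for all positive $f$.

\begin{lem}\label{lem:adm}
A datum is admissible if and only if no $\delta$ is divisible by an integer $m\geq3$ and no $\theta$ is divisible by $4$.
\end{lem}

\begin{proof}
The conditions are necessary, because $H\cdot K=-H^2$, $H\cdot\delta=3H^2$ and $H\cdot\theta=4H^2$.

Conversely, take a positive $f$ with $H\cdot f$ minimal, and suppose $H\cdot f\le H^2$. After reflections in the classes $G$, we may assume that $f\cdot G\le0$ for all $G$. Minimality gives $f\cdot\alpha_i\geq0$, since otherwise we could reflect in $\alpha_i$. If $a_G$ is the coefficient of $G$ in $\Delta$, then
\[
H\cdot f=\sum\epsilon_i\,f\cdot\alpha_i-\sum a_G\,f\cdot G .
\]
Orthogonal isotropic vectors of $\Lambda$ are proportional. So if $f$ is orthogonal to three of the $\alpha_i$, then $\delta=mf$ with $m\ge3$. Otherwise $H\cdot f\geq\sum\epsilon_i-1=H^2$. Equality forces $f$ to be orthogonal to all the roots of two chains $Q$, and then $\theta=4f$.
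\end{proof}

\begin{lem}\label{lem:real}
Let $(Y,D)$ be a pair with $d=-1$, $H^2>0$ and $H$ big. Then its datum is admissible, and it deforms to a del Pezzo pair.
\end{lem}

\begin{proof}
For positive $f$, the class $K+f$ is effective by Riemann--Roch. On the other hand,
\[
K+\tfrac1m\delta=(1-\tfrac3m)K-\tfrac1m(E_i+E_j+E_l)\quad(m\geq3),\qquad
K+\tfrac14\theta=-\tfrac14\Bigl(2E_i+2E_j+\sum G\Bigr)
\]
have negative degree on an ample divisor. So the datum is admissible. For a $(-1)$-curve $C$, the class $C-K$ is effective and isotropic, hence positive. Therefore $H\cdot C>0$.

Deform as in lemma~\ref{lem:deform}, and put $B=-2K-D$. Then $\chi(B)=k-2>0$. Also $K-B=D-3\Delta-3H$ is not effective, since no divisor supported on $D$ is big. So $B$ is effective.

If $M=-K-D$ is effective, then $h^1(\oo_M)=h^0(-D)=0$, and we write $H=M+(D-\Delta)$. If it is not, then $h^1(\oo_B)=h^0(M)=0$, and we write $2H=B+(D-2\Delta)$. In both cases $H$ is a non-negative combination of smooth rational curves. A curve of negative $H$-degree would be one of these, hence a $(-1)$-curve. So $H$ is nef. A curve outside $D$ of $H$-degree zero would be a $(-1)$-curve or a $(-2)$-curve, and both are excluded. Nakai's criterion now applies.
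\end{proof}

The \emph{tail} $T_i$ of the $i$th chain is the following set of roots. For $Q$ it consists of the two ends. For $R_n$ it consists of the $n-1$ sums $G_1+\dots+G_j$, where the $(-2)$-curves are numbered starting next to $E_i$. A root $\beta\in T_i$ has degree $1$ on $E_i$ and degree $0$ on the other $E_j$. Two roots of one tail have product $-1$ for $R_n$ and $0$ for $Q$. Roots of different tails are orthogonal. Reflections permute the roots of a tail of type $R_n$, so the datum is determined by the $E_i$ and the unordered sets $T_i$.

A \emph{conic class} is a class $F$ with $F^2=0$ and $K\cdot F=-2$, such that $F^\perp/\ZZ F$ is the negative of the standard lattice $\ZZ^9$.

\begin{lem}\label{lem:F}
Suppose that an admissible datum has a conic class $F$ with the following properties.
\begin{enumerate}[(a)]
\item For three indices $i$, we have $F\cdot E_i=1$ and $F\cdot\beta\in\{0,-1\}$ for all $\beta\in T_i$. If the chain is a $Q$, the value $0$ occurs.
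\item For the other indices, $F$ is orthogonal to $E_i$ and $T_i$.
\end{enumerate}
Then the datum belongs to exactly one family.
\end{lem}

\begin{proof}
For a chain $R_n$, the reflections in its $(-2)$-classes permute the $n$ classes $E_i$ and $E_i+\beta$ arbitrarily. Use them to make the degrees of $F$ on $E_i,E_i+G_1,E_i+G_1+G_2,\dots$ non-decreasing. For a $Q$, reflect in an end of degree $-1$ if there is one. Now $F$ has degree $1$ on three orthogonal classes $S_1,S_2,S_3$ of $D$, and degree $0$ on the others.

Lift an orthogonal basis of $F^\perp/\ZZ F$ to classes $e_1,\dots,e_9$ with $K\cdot e_a=-1$. The equation $S_i^2+K\cdot S_i=-2$ gives $S_i\cdot e_a\in\{0,1\}$. Replacing $e_a$ by $F-e_a$ where needed, we may assume that $e_a$ meets at most one $S_i$. The projections of the $S_i$ to $\langle e_1,\dots,e_9\rangle^\perp$ are then pairwise orthogonal. So they all equal one class $\sigma$, with $\sigma^2=0$.

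Let $V=cF+\sum v_ae_a$ be another class of $D$. Then $v_a\in\{0,\pm1\}$. If $p$ of the $v_a$ equal $1$, adjunction gives $c=1-p$. Also $0\le V\cdot\sum S_i\le3c+p$, so $p\le1$. Thus $V=F-\sum e_b$ or $V=e_a-\sum e_b$.

We have $(e_a-K)\cdot(F-2K)=2$ and $H\cdot(F-2K)>0$, so $e_a-K$ is positive. Hence $H\cdot e_a>0$. Perturb $H$ to be positive on all classes of $D$, and order the $e_a$ by decreasing degree. In $V=e_a-\sum e_b$ we then have $b>a$. Different classes $V$ have different leading terms $e_a$, since their product is not negative.

Start from $\PP^1\times\PP^1$ with three horizontal lines, and one vertical line for each class $V=F-\sum e_b$. We blow up nine times. At step $a$, consider the curves whose final classes have coefficient $-1$ at $e_a$. Any two of them meet at this stage, because their final product is not negative. The total transform of the grid, together with the exceptional curves, has normal crossings and contains no triangle. So there are at most two such curves. Blow up their common point, or a general point of the only such curve, or a general point of the surface.

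This gives a pair with the required datum. Since $H\cdot F\ge\frac12$ and $H^2>0$, the class $H$ is big. Now apply lemmas~\ref{lem:real} and~\ref{lem:sections}.
\end{proof}

Admissibility is easy to check wherever we apply this lemma. For $k\geq4$ the $E_i$ will be those of a del Pezzo pair, and for $k=3$ the vector $\delta$ will be primitive. If there are two chains $Q$, then $F\cdot\theta$ will be odd.

Call two chains $Q$ \emph{even} if the sum of their four ends is divisible by $2$. We construct the data with such chains directly.

\begin{exa}\label{exa:even}
Take a $\PP^1$-fibration with two disjoint sections, whose singular fibres are chains running from one section to the other. Take two fibres $(2,1,2)$, together with one of the following:
\begin{itemize}
\item a fibre $(1,2,\dots,2,1)$ with $n$ entries $2$, where $1\le n\le3$, and $3-n$ fibres $(1,1)$; then blow up a general point of the first of these $(-2)$-curves or, if $n=3$, of either the first or the middle one;
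\item a fibre $(1,3,1,3,1)$ and a fibre $(1,1)$;
\item a fibre $(1,2,3,1,3,1)$.
\end{itemize}
In each case $K^2=-1$, and the weights of the sections add up to $6$. Make both weights $3$ by elementary transformations. The sections are then the centres of two even chains $Q$. The remaining chains are $R_1$, $R_2$, $R_3$, $Q$, $2R_1$ or $R_2+R_1$. By lemmas~\ref{lem:real} and~\ref{lem:sections}, each of these six data belongs to exactly one family.
\end{exa}

\subsection{The cases $k\geq5$}\label{sec:k56}

For $k\geq4$, lemma~\ref{lem:real} deforms $(Y,\sum E_i)$ to a del Pezzo pair with $k$ points $R_1$ and degree $\frac k3-1$. By \cite{CH} we have $k\le6$, and there is one such family for each $k$, namely $X_{4,1/3}$, $X_{5,2/3}$ and $X_{6,1}$. So we may look for the tails in the lattice of any model of these families. For $k=5,6$ we use the models of \cite{CH}.

\paragraph{$k=6$} Blow up the nine nodes of a grid of $3+3$ lines on $\PP^1\times\PP^1$. The class $E_1+E_2+E_3-E_4-E_5-E_6$ is divisible by $3$, so all tails are empty. There is one family.

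\paragraph{$k=5$} Blow up the ten nodes of five lines in $\PP^2$. Then $E_i=\ell-\sum_je_{ij}$ and $\ell=-2K-\sum E_i$. A root in $T_i$ has degree $-1$ on $\ell$, so it has the form
\[
\beta_{i,ab}=e_{ia}+e_{ib}+e_{pq}-\ell,\qquad\{i,a,b,p,q\}=\{1,\dots,5\}.
\]
For $i\neq j$, the roots $\beta_{i,\pi}$ and $\beta_{j,\pi'}$ are orthogonal exactly when $\pi\cap\pi'=\emptyset$. Two different roots $\beta_{i,\pi}$ and $\beta_{i,\pi'}$ have product $0$ if $\pi$ meets $\pi'$, and $1$ otherwise. Up to permuting the lines, there are seven sets of tail roots:
\begin{gather*}
\emptyset,\qquad\{\beta_{5,12}\},\qquad\{\beta_{5,12},\beta_{1,34}\},\qquad\{\beta_{3,12},\beta_{1,34}\},\\
\{\beta_{1,35},\beta_{1,45}\},\qquad\{\beta_{1,35},\beta_{1,45},\beta_{3,12}\},\qquad\{\beta_{1,35},\beta_{1,45},\beta_{5,12}\}.
\end{gather*}
Lemma~\ref{lem:F} applies with $F=\ell-e_{ab}$. In the first row take an $e_{ab}$ that occurs in all the roots, and in the second row take $e_{15}$.

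\subsection{The case $k=4$}\label{sec:k4}

On $\PP^1\times\PP^1$ take three horizontal lines and the graph of a general rational function of degree $3$, and blow up the nine nodes. This gives four sections $E_i$, and the fibre class is $B=-2K-\sum E_i$. For each $c\in\{1,2,3\}$ there are three singular fibres in which one component meets $E_c$ and $E_4$, while the other meets the remaining two sections. Put $c(i,j)=c$ if $\{i,j\}$ is $\{c,4\}$ or its complement.

For $\beta\in T_i$, the class $E_i+\beta$ is vertical and has square $-3$. So it equals $B-e-e'-e''$, where $e,e',e''$ are components of three different singular fibres. Its degrees on the sections show that these components all meet $E_i$, and that there is one for each value of $c$. We may therefore write $\beta=\beta_{i,v}$ with $v\in\{1,2,3\}^3$, and regard $T_i$ as a subset of this cube.

The symmetries permute the three values of each coordinate, and they permute the four indices, with the induced action on coordinates. For $i\neq j$ we compute
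\[
\beta_{i,v}\cdot\beta_{i,w}=\#\{c:v_c\neq w_c\}-2,\qquad
\beta_{i,v}\cdot\beta_{j,w}=\sum_{c\,:\,v_c=w_c}\pm1,
\]
where the sign is $-$ for $c=c(i,j)$ and $+$ otherwise. So the rules are:
\begin{itemize}
\item two points of one tail differ in one coordinate for $R_n$, and in two for $Q$;
\item points of $T_i$ and $T_j$ differ in all three coordinates, or in just one, which is not $c(i,j)$.
\end{itemize}
The class $F(j,w)=B-\beta_{j,w}=E_j+e+e'+e''$ is a fibre on the model, hence a conic class. We use these classes in lemma~\ref{lem:F}.

\paragraph{Without $Q$} No two points differ in exactly two coordinates. So the points fall into clusters, each on a line of the cube, and different clusters share no value in any coordinate. A cluster is one tail or the union of two. The table shows the $16$ solutions up to symmetry, each with a suitable $F$.
\[
\begin{array}{lllll}
T_1&T_2&T_3&T_4&F\\\hline
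&&&&F(1,333)\\
&&&111&F(1,333)\\
&&&111,211&F(1,333)\\
&&211&111&F(1,333)\\
&&222&111&F(1,333)\\
111&222&333&&F(4,123)\\\hline
&&&111,211,311&F(1,122)\\
&&311&111,211&F(1,122)\\
322&&&111,211&F(1,332)\\
&322&&111,211&F(2,332)\\
322&&211&111&F(1,332)\\
&322,332&&111,211&F(2,312)\\
&&322,332&111,211&F(1,123)\\
&332&322&111,211&F(1,123)\\
322&332&&111,211&F(1,122)\\
322&332&211&111&F(1,122)
\end{array}
\]

\paragraph{With $Q$} Normalise $T_4=\{111,221\}$. The points of $T_1$ and $T_2$ then have the form $aah$. Those of $T_3$ are $121$, $211$ or $33h$. Here $h\in\{2,3\}$, and we call it the \emph{level}. The rules become:
\begin{itemize}
\item points in different tails have different levels;
\item points of $T_1$ and $T_2$ have different values of $a$;
\item if $T_3$ contains $121$ or $211$, then $a=3$ throughout $T_1\cup T_2$.
\end{itemize}

Suppose that there is only one $Q$. Up to symmetry, $(T_1;T_2;T_3)$ is one of the following $14$ triples:
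\begin{gather*}
(\emptyset;\emptyset;\emptyset),\quad(112;\emptyset;\emptyset),\quad(332;\emptyset;\emptyset),\quad(\emptyset;\emptyset;332),\\
(112,113;\emptyset;\emptyset),\quad(332,333;\emptyset;\emptyset),\quad(\emptyset;\emptyset;332,333),\\
(112;223;\emptyset),\quad(112;333;\emptyset),\quad(112;\emptyset;333),\quad(332;\emptyset;333),\\
(\emptyset;\emptyset;211),\quad(332;\emptyset;211),\quad(332,333;\emptyset;211).
\end{gather*}
The class $F(4,121)$ serves for all of them.

A second $Q$ cannot be $T_3=\{121,211\}$. Indeed, we would have $\theta=4(e-K)$, where $e$ is the component meeting $E_3$ and $E_4$ in the first fibre with $c=3$. So up to symmetry it is $T_1=\{112,222\}$, which is even, or $T_1=\{112,332\}$, which is not.

There is room for at most one more point, and it has level $3$. It is $333\in T_3$, or else it is $333\in T_2$ in the even case and $223\in T_2$ in the other. Exchanging the two chains $Q$ exchanges the indices $2$ and $3$, so these two choices are equivalent. We get four data. The two even ones are in example~\ref{exa:even}, and $F(4,121)$ serves for the other two.

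\subsection{The case $k=3$ with a point $Q$}\label{sec:k3Q}

We begin with a description that holds for all data with $k=3$. Some tail is non-empty, since $H^2>0$. If $\beta\in T_i$, then $s=-\beta$ lies in the set
\[
\Pi_i=\{s\in\Lambda: s^2=-2,\ s\cdot\alpha_i=1,\ s\cdot\alpha_j=0\text{ for }j\neq i\}.
\]
So $\delta$ is primitive, and $\delta^\perp/\ZZ\delta$ is $E_8$, in which the $\alpha_i$ span an $A_2$. The roots with $s\cdot\delta=1$ form a torsor under $E_8$, with squared distance $4+2s\cdot s'$.

Project along $A_2$. This identifies $\Pi_1\cup\Pi_2\cup\Pi_3$ with a translate of $E_6^*$, and the $\Pi_i$ with the three cosets of $E_6$. Squared distances between different cosets drop by $\frac23$. A datum is thus a triple of sets $T_i\subset\Pi_i$, up to isometry, with the following squared distances: $2$ within an $R_n$, $4$ within a $Q$, and $\frac{10}3$ between different tails.

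Now let the first chain be a $Q$. The vectors of norm $4$ in $E_6$ form one orbit. So we may slice $E_6^*$ into layers parallel to $D_5$ as follows. The points are $(x;h)\in\QQ^5\times\ZZ$, with norm $|x|^2+h^2/12$. The vector $x$ is integral with odd sum if $h\equiv0\pmod4$, and integral with even sum if $h\equiv2\pmod4$. It lies in one of the two half-integral classes if $h$ is odd. The set $\Pi_i$ is given by $h\equiv i-1\pmod3$. Finally $T_1=\{(\pm u_5;0)\}$, where $u_1,\dots,u_5$ is the standard basis.

The distance condition gives
\[
T_2\subset\{(r;-2),\,(u;4)\},\qquad T_3\subset\{(r;2),\,(u;-4)\}.
\]
Here $r$ runs over the $24$ roots $\pm u_i\pm u_j$ and $u$ over the $8$ units $\pm u_i$, with $i,j\le4$. We omit $h$ from now on. The remaining symmetries are the signed permutations of $u_1,\dots,u_4$ and the exchange of $T_2$ with $T_3$. In terms of the Euclidean product, the rules are:
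\[
\begin{array}{llll}
\text{within an }R_n:&r\cdot r'=1,&u\cdot u'=0,&\text{no pair }r,u;\\
\text{within a }Q:&r\cdot r'=0,&u'=-u,&r\cdot u=1;\\
\text{between }T_2\text{ and }T_3:&r\cdot r'=1,&\text{no pair }u,u',&r\cdot u=0.
\end{array}
\]

\paragraph{A conic class} Put $y=u_1+u_2+u_3$. Let $s_1,s_2,s_3\in\Lambda$ be the roots at $(y;0)$, $(0;-2)$ and $(0;2)$, and put
\[
F=2K+s_1+s_2+s_3+2\delta .
\]
Then $F^2=0$, $K\cdot F=-2$ and $F\cdot E_i=1$. For the root $s$ at a point $q$, we find $F\cdot s=\frac32(|q|^2-1)-y\cdot q$. So $F\cdot\beta=0$ on $T_1$, and $F\cdot\beta=y\cdot q-2$ on $T_2\cup T_3$.

The roots $s$ at $(u_1;0)$, $(u_2;0)$ and $(u_3;0)$ give three classes $K+s+\delta$ of square $-1$ in $F^\perp$. A definite unimodular lattice of rank $9$ with more than two unit vectors is standard. So $F$ is a conic class. Lemma~\ref{lem:F} applies if $y\cdot q\in\{1,2\}$ on $T_2\cup T_3$, with the value $2$ occurring on any $Q$.

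\paragraph{One $Q$} Suppose that no units occur. Then $T_2\cup T_3$ is equivalent to a subset of
\[
\{u_1+u_2,\ u_1+u_3,\ u_2+u_3\}\quad\text{or}\quad\{u_1+u_2,\ u_1+u_3,\ u_1+u_4\}.
\]
There is one orbit of each size $0,1,2$, and there are two of size $3$. Sharing the points between the two tails gives $1+1+2+4=8$ data.

If units occur, we may put them in $T_2$. There are $8$ more data:
\begin{itemize}
\item $T_2=\{u_1\}$, with $T_3$ consisting of $0$, $1$, $2$ or $3$ of the roots $u_2+u_3$, $u_2+u_4$, $u_3+u_4$;
\item $T_2=\{u_1,u_2\}$, with $T_3=\emptyset$ or $\{u_3+u_4\}$;
\item $T_2=\{u_1,u_2,u_3\}$ or $\{u_1,u_2,u_3,u_4\}$, with $T_3=\emptyset$.
\end{itemize}
The class $F$ serves for all of these but the last, which is the only datum with chains $Q+R_5+R_1$.

For that datum, take three horizontal lines $S_1,S_2,S_3$ on $\PP^1\times\PP^1$, and blow up two fibres as follows. The first becomes $(2,1,3,1)$, with $S_1$ and $S_2$ on its first curve and $S_3$ on its last. The second becomes $(1,2,3,1,3,2,1)$, with $S_2$, $S_3$ and $S_1$ on its second, fifth and seventh curves. All three sections now have weight $2$, and the curves of weight $\geq2$ form $Q+R_5+R_1$. Lemmas~\ref{lem:real} and~\ref{lem:sections} apply.

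\paragraph{Two or three $Q$} If $T_2$ is also a $Q$, it is equivalent to one of
\[
\text{(i) }\{u_1\pm u_2\},\quad\text{(ii) }\{u_1+u_2,\,u_3+u_4\},\quad\text{(iii) }\{\pm u_1\},\quad\text{(iv) }\{u_1+u_2,\,u_1\}.
\]
The even cases are (i) and (iii). Case (iii) is not admissible, since there $\theta=4(s_3+\delta)$.

The $h$-axis is the line through the two points of $\bigcup\Pi_i$ nearest to the midpoint of $T_1$. In case (iv), the corresponding line for $T_2$ joins $(u_1;0)$ to $(u_1+u_2;2)$, so it is orthogonal to $u_5$. Exchanging the two chains $Q$ therefore turns (iv) into (ii).

In case (ii), $T_3$ is equivalent to $\emptyset$, $\{u_1+u_3\}$, $\{u_1+u_3,u_1+u_4\}$ or $\{u_1+u_3,u_2+u_4\}$. The class $F$ serves for the first three. In the fourth, $T_2$ and $T_3$ are even chains $Q$, so after renumbering we are in case (i) or (iii).

In case (i), $T_3$ is drawn from the roots $u_1\pm u_3$, $u_1\pm u_4$ and the units $\pm u_3$, $\pm u_4$. Heights measured from $T_2$ are $h+2$, so exchanging the first two chains exchanges these roots with these units. There is thus one datum for each of the third chains $R_1$, $R_2$ and $R_3$. A third $Q$ must be equivalent to $\{u_1+u_3,u_3\}$, since the other choices form case (iii) with $T_1$ or $T_2$. These four data are those of example~\ref{exa:even}.

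\subsection{The case $k=3$ without $Q$}\label{sec:k3}

Let $m=N-3\geq1$ be the number of tail roots, and let $l$ be the number of non-empty tails.

\paragraph{Reduction to a weak del Pezzo surface} Let $L_i$ be the end of the $i$th chain opposite to $E_i$, with $L_i=E_i$ for an $R_1$. The class $B=-2K-D$ is effective, with $B^2=K\cdot B=-1$. It has degree $1$ on each $L_i$ and degree $0$ on the rest of $D$. So some $(-1)$-curve $C$ has
\[
0>B\cdot C=-1+(B-K)\cdot(C-K).
\]
Both factors are positive primitive isotropic vectors, so they are equal. Thus $B$ is a $(-1)$-curve.

Contract $B$ to get a surface $Y'$. On it, $L=L_1+L_2+L_3$ consists of three concurrent curves. With $\Gamma=D-L$, we have a pair $(Y',\Gamma)$ with $l$ chains, and $-2K_{Y'}\sim L+\Gamma$. The restriction $H^0(K_{Y'}+L)\to H^0(\omega_L)$ is an isomorphism, and $\omega_L$ is trivial. So $|K_{Y'}+L|$ has a single member $M$, and $M$ is disjoint from $L$. It follows that $|-K_{Y'}|=\{\Gamma+M\}$ and that the hypotheses of lemma~\ref{lem:tree} hold. Hence $\Gamma+M$ is reduced, or has type (t1) or (t2).

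Contract its $(-1)$-curves, and for (t1) and (t2) also $Z_2$. We get a weak del Pezzo surface $S$ of degree $l$ with two anticanonical curves, $L$ and $\overline\Gamma$. All $(-2)$-curves of $S$ lie on these. If $m\geq3$ or $l\ge2$, then $\overline\Gamma$ is a cycle of $m$ curves with $l$ marks or, for (t1) and (t2), consists of three concurrent curves. The $i$th mark meets $L_i$, and $\overline\Gamma$ meets $L$ nowhere else.

\paragraph{The data} If $l=1$, the differences of the points of the tail span a system $A_{m-1}\subset E_6$, by \S~\ref{sec:k3Q}. So $m\le6$. Such systems form one Weyl orbit, and the symmetry $-1$ exchanges the two empty tails. This gives $6$ data.

If $l\geq2$, then $L_1+L_2$ is a singular fibre of a conic bundle with the first two marks as sections. We may deform $(S,\overline\Gamma)$ to a general surface with a cycle, since this does not change the lattice. The lattice with its classes is then determined by the two zero chains of lemma~\ref{lem:arcs}. The only condition is $c\geq1$, and the charge is $12-m-l$.

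For $l=2$, write $3^*$ for a gap $3$ with the special zero chain. The solutions, with their numbers of words, are
\[
00\,(1),\ 01\,(1),\ 02\,(2),\ 03\,(2),\ 03^*\,(2),\ 04\,(3),\ 11\,(1),\ 12\,(1),\ 13^*\,(1).
\]
For $l=3$, choose the first two marks to bound a smallest gap. The solutions, each with one choice of zero chains, are
\[
000\,(1),\ 001\,(1),\ 002\,(2),\ 003\,(2),\ 011\,(2),\ 111\,(1).
\]
The types (t1) and (t2) give one datum each, since there the lattice of $S$ is that of $000$ and $01$ respectively. In all there are $6+14+9+2=31$ data.

\paragraph{Existence and uniqueness} The six data with $m\le3$ are determined by their chains. The table in \S~\ref{sec:k4} realises each of these sets of chains together with an extra $R_1$ that is vertical for $F$. Forget that curve, and apply lemmas~\ref{lem:real} and~\ref{lem:sections}.

For (t1), $S$ is a cubic surface with two plane sections, each consisting of three concurrent lines. Take the planes to be $x=0$ and $y=0$, and put the triple points at coordinate points. The equation becomes
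\[
f_3(z,w)+xy\,f_1(x,y,z,w)=0,
\]
which defines an irreducible family with smooth general member. Blowing up the point where $L_3$ meets $\overline\Gamma$ gives a surface $S$ for (t2). Every $S$ for (t2) arises in this way. Indeed, the class of the exceptional curve has non-negative degree on both $(-2)$-curves of $S$, so it is the class of a $(-1)$-curve.

There remain the cycles with $m\ge4$. Let $R\subset\langle L_1,L_2,L_3\rangle^\perp$ be spanned by the $(-2)$-classes of $\overline\Gamma$. The Weyl group of $S$ is transitive on triples with the intersection numbers of the $L_i$. So there is a standard basis $\ell,e_1,\dots,e_{9-l}$ in which $L_i=\ell-\sum_{a\in I_i}e_a$, for a partition $I_1,I_2,I_3$ of the indices. After reflections in $R$, the given simple roots are positive for this basis.

Every $S$ with our datum is then the blow-up of $9-l$ points on the smooth locus of three concurrent lines, possibly infinitely near along the lines. Use the group $\Pic^0L=\CC$ to give these points coordinates $t_a$. A positive root $n\ell-\sum n_ae_a$ orthogonal to the $L_i$ is effective exactly when $\sum n_at_a=0$. So our surfaces are parametrised by an open subset of the linear space cut out by the roots of $R$. This proves uniqueness.

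The lattice $R$ is one of $A_g$ with $g\le5$, $2A_1$, $3A_1$, $A_1+A_2$ and $A_1+A_3$. None of these has a proper even overlattice. So at a general point of the linear space, the only $(-2)$-curves are the prescribed ones. The marks have non-negative degree on all of them, so they are $(-1)$-curves. The curve $\overline\Gamma$ is a cycle, because $m\geq4$. Blow up the corners specified by the word, and the triple point of $L$. This gives a pair on which $2H=B+D-2\Delta$ is effective, and lemma~\ref{lem:real} proves existence.

\subsection{End of the classification}

\begin{proof}[Proof of theorem~\ref{thm:main} and corollary~\ref{cor:bounds}]
By \S~\ref{sec:inv}, the families with singular general member correspond to deformation classes of del Pezzo pairs, and these have $d\ge-1$. Propositions~\ref{pro:shape} and~\ref{pro:trees} and \S~\ref{sec:cycles} give $21+294$ classes with $d\geq0$. This section gives $1+7+34+23+31=96$ classes with $d=-1$. Adding the ten smooth families gives $421$.

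A family contains a surface with all log discrepancies greater than $\frac12$ exactly when its general member has no point $Q$. There are $10+252+2+52=316$ such families. The lists show that $k\le6$ and $n\le9$, and that both values occur. Lemma~\ref{lem:local} carries these bounds over to all $\frac12$-lc members. The least positive value of $d+\sum\epsilon_i$ is $-1+\frac13+\frac13+\frac25=\frac1{15}$, and it is attained for $m=1$ in \S~\ref{sec:k3}.
\end{proof}

\section{Toric Degenerations}\label{sec:toric}

\begin{proof}[Proof of theorem~\ref{thm:toric}]
Suppose that a family contains a toric surface $X_0$. The sheaf $\oo(-K)$ is flat and commutes with base change in qG-families, and $H^1(X_0,-K_{X_0})=0$. So the toric boundary extends to an anticanonical divisor on the nearby surfaces, and this divisor stays reduced. The general surface $X$ of the family therefore has a reduced anticanonical divisor.

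In part (3) of theorem~\ref{thm:main}, the system $|-K_X|$ is empty. In part (2), every member of it contains the image of a link with multiplicity at least $2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACC} M.~Akhtar, T.~Coates, A.~Corti, L.~Heuberger, A.~Kasprzyk, A.~Oneto, A.~Petracci, T.~Prince and K.~Tveiten. Mirror symmetry and the classification of orbifold del Pezzo surfaces. \emph{Proc. Amer. Math. Soc.} 144, 2016.
\bibitem{Al} V.~Alexeev. Boundedness and $K^2$ for log surfaces. \emph{Internat. J. Math.} 5, 1994.
\bibitem{AN} V.~Alexeev and V.~Nikulin. \emph{Del Pezzo and K3 surfaces}. MSJ Memoirs 15, 2006.
\bibitem{CP} D.~Cavey and T.~Prince. Del Pezzo surfaces with a single $\frac1k(1,1)$ singularity. arXiv:1707.09213.
\bibitem{CH} A.~Corti and L.~Heuberger. Del Pezzo surfaces with $\frac13(1,1)$ points. \emph{Manuscripta Math.} 153, 2017.
\bibitem{Do} I.~Dolgachev. \emph{Classical algebraic geometry: a modern view}. Cambridge University Press, 2012.
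\bibitem{EV} H.~Esnault and E.~Viehweg. \emph{Lectures on vanishing theorems}. Birkh\"auser, 1992.
\bibitem{Fr} R.~Friedman. On the geometry of anticanonical pairs. arXiv:1502.02560.
\bibitem{FY} K.~Fujita and K.~Yasutake. Classification of log del Pezzo surfaces of index three. arXiv:1401.1283.
\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel. Moduli of surfaces with an anti-canonical cycle. \emph{Compos. Math.} 151, 2015.
\bibitem{HP} P.~Hacking and Yu.~Prokhorov. Smoothable del Pezzo surfaces with quotient singularities. \emph{Compos. Math.} 146, 2010.
\bibitem{HHS} D.~H\"attig, J.~Hausen and J.~Springer. Classifying log del Pezzo surfaces with torus action. arXiv:2302.03095.
\bibitem{KM} S.~Keel and J.~McKernan. Rational curves on quasi-projective surfaces. \emph{Mem. Amer. Math. Soc.} 140, 1999.
\bibitem{KSB} J.~Koll\'ar and N.~Shepherd-Barron. Threefolds and deformations of surface singularities. \emph{Invent. Math.} 91, 1988.
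\bibitem{La} J.~Lacini. On rank one log del Pezzo surfaces in characteristic different from two and three. arXiv:2005.14544.
\bibitem{Li} P.~Lisca. On symplectic fillings of lens spaces. \emph{Trans. Amer. Math. Soc.} 360, 2008.
\bibitem{Mi} T.~Miura. Classification of del Pezzo surfaces with $\frac13(1,1)$- and $\frac14(1,1)$-singularities. arXiv:1903.00679.
\bibitem{Na} N.~Nakayama. Classification of log del Pezzo surfaces of index two. \emph{J. Math. Sci. Univ. Tokyo} 14, 2007.
\bibitem{PP} K.~Palka and T.~Pe{\l}ka. Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries. arXiv:2412.21174.
\bibitem{Zh} D.-Q.~Zhang. Logarithmic del Pezzo surfaces with rational double and triple singular points. \emph{T\^ohoku Math. J.} 41, 1989.
\end{thebibliography}

\end{document}
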